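# On the classification of maximal and submaximal real elliptic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the deformation classification, due to Degtyarev, Itenberg and Kharlamov, of almost generic real trigonal $M$- and $(M-1)$-curves over a base of any genus, and of the corresponding elliptic surfaces. An Euler characteristic identity and a convexity argument replace the decomposition theory of dessins. A determinant replaces the real Tate–Shafarevich group. The proof also produces a series of $(M-1)$-curves absent from the original list.

## 1. Introduction

### 1.1. Motivation and historical remarks

A real variety $X$ has *discrepancy* $d$, or is an $(M-d)$-variety, if $b_*(X_{\mathbb R})=b_*(X)-2d$, where $b_*$ is the total Betti number modulo 2. Varieties of small discrepancy are usually the first in a given family whose deformation classes can be listed.

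For trigonal curves, Orevkov [Or] proposed to study the pull-back of the real line under the $j$-invariant, a three-colored graph called a *dessin*. He also observed that $M$-curves over $\mathbb P^1$ are assembled from cubics. Degtyarev, Itenberg and Kharlamov [DIK2] classified $M$- and $(M-1)$-curves over an arbitrary base and applied the result to elliptic surfaces. Their proof uses a calculus of moves on dessins, a long case analysis of indecomposable dessins, a degree bound, and a computation of the real Tate–Shafarevich group. I know of no other proof. The method was developed further in [D] and [DS] and, for curves with all singular fibers real, in [DIZ] and [Z].

### 1.2. Subject of the paper

We prove the classification theorems of [DIK2, §§6.2–6.4], which are the principal results of that paper. They cover $M$-curves, $(M-1)$-curves and $M$-surfaces over any base, and $(M-1)$-surfaces over $\mathbb P^1$. The statements are Theorems 5.2.1, 5.2.2, 5.3.1 and 5.3.2 below.

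As in [DIK2], curves and surfaces are non-isotrivial and almost generic, they remain so during deformations, and the base may vary. No result of [DIK2] is used.

One statement needs a correction. The curves of Theorem 5.2.2(3) are missing from [DIK2], and §5.4 gives an explicit example. These curves have base of positive genus and do not give rise to real elliptic surfaces.

### 1.3. Tools and results

We keep only the graph $j^{-1}[1,\infty]$. The discrepancy of a curve, minus that of its base, is a sum of nonnegative contributions from the regions of this graph (§2.4). For $d\le1$, this lists all possible regions at once. On each region, $j$ is encoded by a rational function $g^3/q$, where $g$ is subject only to sign conditions (§3.3). This gives existence and uniqueness. Finally, a lattice argument shows that a surface with $d\le1$ deforms to its Jacobian (§4.2).

Several ideas are borrowed. Ribbons, the oval count, and the use of Euler characteristics of pieces cut along this graph come from [DIK2]. Discarding the other two colors is the idea behind the *skeletons* of [DIZ] and [Z], which have analogues of our saddles; [Z] also has an analogue of our weight condition. The zipping in §3.2 is the usual operation of moving a branch point. The twist in §4.2 is a real form of Kodaira's construction [Ko]; compare [BDV] for complex K3 surfaces.

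### 1.4. Contents of the paper

Section 2 introduces diagrams and lists their regions. Section 3 relates diagrams to deformations. Section 4 reduces surfaces to curves, and Section 5 contains the classification.

## 2. Real trigonal curves and their diagrams

### 2.1. Trigonal curves

Let $(B,c)$ be a compact connected real curve and $Y$ a real line bundle on $B$ of degree $k>0$. Let $g_2,g_3$ be real sections of $Y^2,Y^3$ such that $\Delta=4g_2^3+27g_3^2$ has only simple zeros. The equation $x^3+g_2x+g_3=0$ defines an *almost generic trigonal curve* $C$, called simply a *curve* below. It is connected because $k>0$. We assume $B_{\mathbb R}\ne\varnothing$, since otherwise $d\ge2$.

The function $j=4g_2^3/\Delta=1-27g_3^2/\Delta$ has the following property.

$(\ast)$ *Its poles are simple, its zeros have multiplicities divisible by 3, and the zeros of $j-1$ have even multiplicities.*

Conversely, let $j$ be a nonconstant real function satisfying $(\ast)$, and let $3G_2$, $2G_3$ be the zero divisors of $j$, $j-1$. Take $Y=\mathcal O(G_3-G_2)$ and real sections $g_2,g_3$ with divisors $G_2,G_3$. After rescaling $g_2$ they give $j$. They are then unique up to $(t^2g_2,t^3g_3)$ with $t\in\mathbb R^*$, so $j$ determines the curve.

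We use Riemann's existence theorem with parameters. An equivariant topological branched covering of $\mathbb P^1$ satisfying $(\ast)$ defines a curve. Two curves are deformation equivalent if and only if their coverings are, up to homeomorphism, homotopic through such coverings. Indeed, away from the poles, $(\ast)$ says that locally $j=J(\tau)$, where $J$ is the modular function. The coverings near a given one are obtained by replacing the local forms $z^n$ of $\tau$ at its critical points by nearby polynomials. The coefficients are parameters of a Kodaira–Spencer family.

### 2.2. The oval count

Put $D=B/c$. Points of $\partial D$ are *real*, and the others are *inner*. A *pole* is the image in $D$ of a pole of $j$.

A boundary circle without poles is a *hole*. It is *hyperbolic* if $j\ge1$ on it, that is, if the three roots are real. The curve is *hyperbolic* if $\partial D$ consists of hyperbolic holes. The real poles divide the remaining circles into *dotted intervals*, where $j\ge1$, and *gaps*, where $j\le1$.

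The *height* $h=\sqrt{j-1}$ is defined locally, up to sign, away from the poles. On gaps and non-hyperbolic holes we use $h=\sqrt{1-j}$ instead. Thus on $\partial D$ the height is a constant multiple of $g_3/\sqrt{|\Delta|}$.

An interval is *odd* if $h$ has opposite signs near its two ends, and a hole is *odd* if $h$ changes sign upon continuation around it. Otherwise they are *even*. Even and odd dotted intervals are called *ovals* and *zigzags*. Even hyperbolic holes are called *beads*.

At a real pole, the sign of $g_3$ tells which two roots collide. Hence $C_{\mathbb R}$ has one component for each circle of $\partial D$, one more for each oval or odd hyperbolic hole, and two more for each bead.

Let $\hat D$ be $D$ with every hole contracted to a point, and let $b$ be its number of boundary circles. Then $\delta=2-\chi(\hat D)-b\ge0$ is the discrepancy of $B$. Let $n_o,n_z,n_i,\ell,\nu$ count the ovals, zigzags, inner poles, odd hyperbolic holes and non-hyperbolic holes. We have $3k=n_o+n_z+n_i$ and $g(C)=3k+1-3\chi(D)$. Substitution into $d=g(C)+1-b_0(C_{\mathbb R})$ gives

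$$d-\delta=n_z+n_i+\ell+2\nu-2\chi(\hat D).\tag{1}$$

### 2.3. Diagrams

Consider a compact connected surface $\hat D$ marked with poles, intervals and holes of the above kinds. The *regions* of a graph in $\hat D$ are the components of its complement. The *weight* of a region is the number of poles in it or adjacent to it, with inner poles counted twice.

**2.3.1. Definition.** A *diagram* is such a surface together with disjoint arcs and loops satisfying the following conditions.

- (a) Exactly one arc ends at each oval, odd gap, inner pole and odd hole, and there are no other ends. Every bead lies on an arc or loop, and the other even holes do not.
- (b) Every region has weight $3m$ for an integer $m\ge\max(1,w)$, where $w$ is the number of halves of odd gaps in the region.

The real poles of a region are paired by even gaps, except for the $w$ poles that bound halves of odd gaps. Hence

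$$w\equiv m\pmod 2.\tag{2}$$

The *dotted graph* of a curve is $\Gamma=j^{-1}[1,\infty]/c\subset D$. Away from the poles it is given by $\operatorname{Im}\sqrt{j-1}=0$, so its inner vertices there have even valency. One edge ends at each pole. The inner edges ending on a dotted interval or hyperbolic hole count the zeros of $dh$ on it, with multiplicities. Those ending on a gap or non-hyperbolic hole count the zeros of $h$. The number of such edges is therefore odd exactly for ovals, odd gaps and odd holes. It is positive for beads.

In $\hat D$, take small discs around the holes and the inner vertices other than poles. Along each interval that receives inner edges, take a thin half-disc containing all their ends and no poles. Inside these discs and half-discs, reconnect the inner edges by disjoint arcs so that (a) holds. The result is a *resolution* of the curve.

**2.3.2. Lemma.** *Every resolution is a diagram.*

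*Proof.* The preimage in $B$ of a region of $\Gamma$ maps properly onto $\mathbb P^1\smallsetminus[1,\infty]$. Computed near $\infty$, the degree is the weight. Computed at $0$, it is $3m$, where $m$ counts the zeros of $g_2$. On an odd gap, $g_2$ vanishes between either pole and the nearest point where $j=1$, and this zero lies in the region adjacent to that pole. Outside the discs, each region of the resolution is a nonempty union of regions of $\Gamma$. Condition (b) follows. ∎

### 2.4. The list of regions

Define the discrepancy of a diagram by (1). An arc with both ends on $\partial\hat D$ is a *chord*. Cutting $\hat D$ along all chords and loops gives one compact surface $\bar P$ for each region $P$.

We describe $P$ by its *elements*, listed below. Each pole of an oval is assigned to the arc ending on that oval, on the corresponding side. Weight and $w$ are then additive over the elements.

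| element | description | cost | weight | $w$ |
|---|---|---|---|---|
| L | zigzag, side of an oval–oval chord, or oval–hole arc | 1 | 2 | 0 |
| S | side of an oval–gap chord | 1 | 1 | 1 |
| Q | oval–pole arc | 1 | 4 | 0 |
| W | gap–pole arc | 1 | 2 | 2 |
| G | side of a gap–gap chord, or gap–hole arc | 1 | 0 | 2 |
| X | pole–pole arc | 2 | 4 | 0 |
| V | pole–hole arc | 2 | 2 | 0 |
| O | hole–hole arc, or even non-hyperbolic hole | 2 | 0 | 0 |

Each end of an arc at a non-hyperbolic hole adds 1 to its cost. We indicate such an end by a prime.

The total cost is $n_z+n_i+\ell+2\nu$ plus twice the number of chords. Each cut along a chord raises the Euler characteristic by 1. Thus (1) becomes

$$d-\delta=\sum_P\bigl(\operatorname{cost}P-2\chi(\bar P)\bigr).\tag{3}$$

**2.4.1. Proposition.** *Every diagram has $\delta\le d$. If $d\le1$, then one of the following holds.*

1. *$\hat D$ is a sphere with a single region, which is* XV *if $d=0$ and* XV′ *if $d=1$.*
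2. *Every $\bar P$ is a disc. Exactly $d-\delta$ regions are* exceptional*, that is, of type*

   L′S, L′Q, LLL, LLW, LX, SSQ, SQQ, QQQ, VS, VQ *or* GLQ.

   *The other regions are of type* LS, LQ *or* WQ.

*Proof.* No single element has weight a positive multiple of 3. So every region has at least two elements, and its cost is at least 2. A region disjoint from $\partial\hat D$ contains only X, V and O, so its cost is at least 4. Hence all terms in (3) are nonnegative.

Let $d\le1$. A region disjoint from $\partial\hat D$ must then have $\chi(\bar P)=2$ and exactly two elements. This is case 1. Otherwise every $\bar P$ is a disc of cost 2 or 3, and $d-\delta$ of them have cost 3.

Modulo 3, the weights of L, W, V are 2, those of S, Q, X are 1, and those of G, O are 0. A region with two elements takes one from each of the first two groups. This gives the listed pairs, together with WS and WX. The pair WS has $w>m$. The pair WX is impossible, since it has halves of a gap but no real pole.

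Three elements must all have cost 1, and their residues must be all equal or all different. The inequality $w\le m$ excludes LWW, WWW, SSS, GGG, GLS, GWS and GWQ. The remaining triples are those listed. ∎

From now on, all diagrams have $d\le1$. Such a diagram has no loops and no even non-hyperbolic holes, and each of its regions has $w\le2$.

## 3. Deformations

All curves in this section have $d\le1$.

### 3.1. Saddles

Two diagrams differ by a *saddle* if they are the two smoothings of a graph with one crossing whose regions all have positive weight divisible by 3. We call this graph a *wall*. It is obtained from either diagram by contracting a path that runs through one region and has its ends on arcs. We say that the saddle takes place in that region.

**3.1.1. Proposition.** *The resolutions of deformation equivalent curves are connected by saddles and homeomorphisms.*

*Proof.* First compare two resolutions of one curve, disc by disc. If a disc contains more than one arc, choose two consecutive ends on its boundary. Unless they are already joined, one saddle joins them by a short arc. Do this in both resolutions, discard the short arc, and proceed by induction. A bead passes from an arc to a neighboring arc by a saddle followed by its inverse. The walls that occur are forests inside the disc, so their weights are positive multiples of 3, as in Lemma 2.3.2.

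Now deform the curve slightly. Outside the chosen discs, $\Gamma$ changes by an isotopy. A resolution of the new curve, made in smaller discs, has no loops. Up to isotopy, it is therefore also a resolution of the old curve. ∎

### 3.2. Taut curves

A curve is *taut* if the inner edges of $\Gamma$ already form a diagram.

**3.2.1. Lemma.** *Every curve is deformation equivalent to a taut one.*

*Proof.* Along a real arc, $\tau$ takes values in one geodesic of the upper half-plane, and $h$ is a monotone coordinate on that geodesic. At a local extremum $x$ of $h$ we can *zip* the boundary: we identify the two real segments issuing from $x$ by matching equal values of $h$. The surface keeps its topological type, and $\tau$ descends, so $(\ast)$ is preserved. Letting the segments grow from length zero gives a deformation.

Perturb the curve so that the critical points of $\tau$ are simple and $j$ takes distinct values at the real ones. Suppose that an interval has at least two extrema, or that a hole has at least three. Choose consecutive extrema $x,y$ on it for which the variation of $h$ between them is least. The monotone segment on the other side of $x$ has greater variation, so we can zip from $x$ up to $y$. The new real point has local form $z^3$. Replacing it by $z^3+\varepsilon z$, with $\varepsilon>0$, leaves two extrema fewer.

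Repeat this step as long as possible. Odd intervals then have no extrema, even intervals and odd holes have one, and beads have two. Zip each even gap until $h$ has no zeros on it. Finally, move the non-real critical points of $\tau$ off $\Gamma$ by a perturbation. The count of edges in §2.3 shows that the curve is now taut. ∎

### 3.3. Existence and uniqueness

Given a diagram or a wall, reopen its holes to obtain $D$, and let $B$ be the oriented double of $D$. Let $\Gamma$ be the union of the arcs, dotted intervals and hyperbolic holes.

Cut $D$ along $\Gamma$. By Proposition 2.4.1, each piece $P$ is a disc, or an annulus with at least one boundary circle coming entirely from $\Gamma$. The segments of $\partial P$ that do not come from $\Gamma$ are its *mirrors*. Let $\tilde P$ be the corresponding part of $B$, cut in the same way. Let $\Omega$ be the closed disc obtained by cutting $\mathbb P^1$ along $[1,\infty]$.

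**3.3.1. Lemma.** *Let $\varphi\colon\partial\tilde P\to\partial\Omega$ be an equivariant orientation preserving covering of degree $3m$. Suppose that exactly $w$ mirrors have ends with different images, where $w\le m$ and $w\equiv m\pmod2$. Then $\varphi$ extends to an equivariant branched covering $\tilde P\to\Omega$ whose zeros have multiplicities divisible by 3.*

*Any two such extensions are homotopic through such extensions, up to an equivariant homeomorphism of $\tilde P$. This homeomorphism is the identity on the $c$-invariant boundary circles and a deck transformation of $\varphi$ on each of the others.*

*Proof.* Identify $(\Omega,0)$ equivariantly with the unit disc and its center. Suppose first that $P$ has mirrors. Given an extension, cap each boundary circle of degree $n$ with a disc that maps onto the exterior of $\Omega$ with a single pole of order $n$. We obtain a real rational function

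$$R=g^3/q,\qquad \deg g\le m,\quad \deg q=3m.$$

Here $q$ is monic. It has real roots $p_1<\dots<p_s$ and at most one pair of non-real roots $a,\bar a$, with multiplicities prescribed by $\varphi$. The values of $\varphi$ at the ends of the mirrors prescribe the signs of $R$ near the $p_i$, that is, the signs of the $g(p_i)$. Conversely, any $R$ with these data gives an extension, namely $R/N$ on $\{|R|\le N\}$ for large $N$.

Fix $q$. Choose $g$ with one simple zero on each of the $w$ mirrors and $(m-w)/2$ pairs of non-real zeros. Then $g$ or $-g$ has the prescribed signs, which proves existence.

All $g$ with the prescribed signs form an open convex set. We only have to remove from it the subspace $g(a)=0$, which has codimension 2. The polynomials $q$ also form a connected set, so the pairs $(g,q)$ do as well.

A path of pairs, with one large $N$, gives a family of branched coverings. Trivialize the family so that the boundary map stays equal to $\varphi$. The resulting identification at the end of the path is a deck transformation on each boundary circle. On an invariant circle it fixes the ends of the mirrors, so it is the identity there.

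If $P$ has no mirrors, then $\tilde P$ consists of two conjugate copies of $P$. The same argument applies to one copy, with complex $g,q$ and no sign conditions. ∎

**3.3.2. Proposition.**

1. *A diagram belongs to a taut curve if and only if it has no element* G.
2. *Taut curves with homeomorphic diagrams are deformation equivalent. If there is no element* X, *the deformation realizes the given correspondence of arcs, beads and boundary circles.*
3. *Suppose that two diagrams without* G *differ by a saddle involving two distinct arcs. Then their curves are deformation equivalent. Moreover, redistributing the beads between these two arcs does not change the deformation class.*

*Proof.* The height on the dotted graph of a taut curve has the following properties.

- It is strictly monotone on edges and infinite exactly at the poles.
- It vanishes at ends on gaps and non-hyperbolic holes, and it changes sign around odd hyperbolic holes.
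- At a trivalent vertex, it increases along both real edges and decreases along the inner edge, or the reverse.

Call a function on $\Gamma$, defined locally up to sign, *admissible* if it has these properties. An admissible $h$ is monotone along each arc, across its beads as well. Call an end of an arc *finite* if it lies on a gap or a hole. Since $|h|$ increases as one leaves a finite end, no arc has two finite ends. Thus G cannot occur.

If G is absent, orient each arc, away from its finite end if it has one. Orient the zigzags and odd hyperbolic holes too. We can choose $h$ increasing along all of these, and every admissible function is of this form up to the choice of signs. These normalized functions form a nonempty convex set.

For admissible $h$, the function $j=1+h^2$ runs monotonically from $\infty$ to $1$ and back along each circle of $\partial\tilde P$. It therefore lifts to a unique orientation preserving covering $\varphi$ of $\partial\Omega$, whose degree is the weight of $P$. By (b) and (2), Lemma 3.3.1 applies. The extensions glue to a branched covering with dotted graph $\Gamma$. There is one sector at each pole and an even number at each zero of $h$, so $(\ast)$ holds. This proves statement 1.

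For statement 2, deform both heights linearly to a common admissible function. The boundary maps $\varphi$ change by isotopies, which extend over collars. Now apply Lemma 3.3.1 to every piece. A nontrivial deck transformation can occur only on the circle around an arc X, where $\varphi$ has degree 2; around V it has degree 1. Choose the common height on X, with its beads, to be odd under a half-turn of X. The deck transformation is then this half-turn. It respects the gluing, so the homeomorphisms of the pieces descend to $B$.

In statement 3, the crossing has four legs. Adjacent legs are joined in one of the two smoothings, so all finite ends lie on one pair of opposite legs. Choose $h$ positive at the crossing, decreasing along these two legs and increasing along the other two. The regions of the wall have $w\le2$ and satisfy (2), so $w\le m$. The construction above now realizes the wall by a curve. Moving the critical value at the crossing to either side of the real axis gives the two diagrams.

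Finally, put all the beads of the two arcs on two legs that are joined in the other smoothing. That smoothing depends only on their total number. ∎

## 4. Real elliptic surfaces

A *surface* is a compact real elliptic fibration $p\colon E\to B$ without multiple fibers, with at least one singular fiber, and with all singular fibers irreducible and nodal.

We use the following facts of the complex theory [Ko], [FM]. The Jacobian $J$ of $E$ has the same sheaf $R^1p_*\mathbb Z$ and the same bundle $\Lambda=p_*\omega_{E/B}$. It inherits the real structure and follows $E$ in deformations. We have $\pi_1(J)=\pi_1(B)$ and $K_E=p^*(K_B\otimes\Lambda)$. Every section has square $-\deg\Lambda<0$.

### 4.1. Weierstraß models

A real Jacobian surface has an equation $y^2=x^3+g_2x+g_3$, with $Y=\Lambda^2$. Changing the sign of $g_3$ gives the *opposite* surface. Thus pairs of opposite Jacobian surfaces correspond to pairs $(C,\Lambda)$, where $C$ is a curve and $\Lambda$ is a real square root of $Y$. A square root extends uniquely along a deformation of $C$.

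**4.1.1. Lemma.** *We have $d(J)=d(C)+\delta$. In particular, $d(J)\le1$ if and only if $\delta=0$ and $d(C)\le1$.*

*Proof.* If $B$ has genus $g$, then $b_*(J)=6k+8g=b_*(C)+b_*(B)$.

All components of $B_{\mathbb R}$ are even, since $Y$ is a square. Over a hyperbolic one, $J_{\mathbb R}$ consists of two tori or Klein bottles. Over any other, with $n$ ovals, it consists of $r$ spheres and one component of Euler characteristic $-2(n-r)$, for some $r$. These contribute $8$ and $4+2n$ to $b_*(J_{\mathbb R})$, respectively. Hence $b_*(J_{\mathbb R})=b_*(C_{\mathbb R})+b_*(B_{\mathbb R})$. The last assertion follows from $\delta\le d(C)$. ∎

### 4.2. Real sections

**4.2.1. Proposition.** *A surface $E$ with $d\le1$ is deformation equivalent to its Jacobian.*

*Proof.* Let $f\in H=H^2(E;\mathbb Z)$ be the class of a fiber. The Leray spectral sequence gives an exact sequence

$$H^2(E)\xrightarrow{\ \cdot f\ }\mathbb Z\to H^2(B;R^1p_*\mathbb Z)\to H^3(E)\to H^1(B)\to0 .$$

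For $J$, the first map is onto and $H^3(J)\cong\mathbb Z^{2g}$, so the middle group vanishes. Therefore $H^*(E)$ is torsion free and $f$ is primitive.

Let $H^-=\ker(1+c^*)\subset H$. It contains $f$. Since $H$ is unimodular, $|\det H^-|=2^a$, where $a$ is the rank of $1+c^*$ modulo 2. The standard refinement of the Smith inequality, $b_*(E_{\mathbb R})\le b_*(E)-2a$ (see [DIK1]), gives $a\le1$.

Complete $f$ to a basis of $H^-$. If all products of $f$ with $H^-$ were even, then $f^2=0$ would make $\det H^-$ divisible by 4. So some product is odd. The value 2 also occurs, on $x-c^*x$ with $x\cdot f=1$. Hence there is a class $\sigma\in H^-$ with $\sigma\cdot f=1$.

We now deform $E$ to make $\sigma$ of type $(1,1)$. Identify holomorphic 2-forms $\omega$ on $E$ with sections of $K_B\otimes\Lambda$. By Serre duality, there is a unique class $[\alpha]\in H^1(B;\Lambda^{-1})$ such that

$$\int_B\alpha\wedge\omega=-\int_E\sigma\wedge\omega\quad\text{for all }\omega .$$

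Since $c^*\sigma=-\sigma$ and $c$ reverses the orientation of $B$, uniqueness shows that $[\alpha]$ is real. Represent it by a real $(0,1)$-form $\alpha$ vanishing near the singular fibers.

Sections of $\Lambda^{-1}$ act on the smooth fibers by translations. Locally, write $\alpha=\bar\partial\psi$ and replace the flat fiber coordinate $\zeta$ by $\zeta+t\psi$. This defines a holomorphic family $E_t$ of complex structures on $E$. They have the same Jacobian, and $E_t$ is real for real $t$. The holomorphic 2-forms on $E_t$ are $\omega+t\,p^*(\alpha\wedge\omega)$. For $t=1$ they are all orthogonal to $\sigma$, so $\sigma$ is the class of a line bundle on $E_1$.

This bundle has degree 1 on each fiber, and the zeros of its fiberwise sections form a section $s$ of class $\sigma+nf$. The conjugate section has the same class. Since $s^2<0$, the two sections coincide. Thus $E_1$ has a real section, and $E_1\cong J$. ∎

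## 5. Applications: $M$- and $(M-1)$-cases

### 5.1. Ribbons

Write $z$ for a zigzag, $o$ for an oval and $\ast$ for an odd gap, and omit even gaps. A *box* is a disc whose boundary is marked by one of the cyclic words

$$\mathrm I_2=z{\ast}zo,\quad \mathrm I_1=zo,\quad \mathrm I_0=o{\ast},\quad \mathrm{II}_3=zzz,\quad \mathrm{II}_2=z{\ast}z,\quad \mathrm{II}_1=z,\quad \mathrm{II}_0={\ast}.$$

A *ribbon* is a connected surface obtained from boxes by gluing some pairs of zigzags, which become *junctions*. Some of the remaining zigzags are declared *vanishing*. A nonnegative integer is attached to each junction, each vanishing zigzag, and each box other than $\mathrm{II}_3$. Ribbons are considered up to homeomorphisms preserving these data. They are the *enhanced ribbon curve structures* of [DIK2]. A junction of $\mathrm{II}_2$ and $\mathrm I_2$ is *positive* if the two odd gaps meet at the same end of it, and *negative* otherwise.

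Call a diagram *standard* if it has none of the regions SSQ, SQQ, QQQ, VS, VQ, GLQ. Call oval–oval and oval–hole arcs *long*.

Cut a standard diagram along its oval–oval chords, and read each element L or L′ as a letter $z$. The regions LS are paired along their sides S, and each pair is a box $\mathrm I_2$. The regions LQ, WQ, LLL, LLW, LX and XV′ give the boxes $\mathrm I_1,\mathrm I_0,\mathrm{II}_3,\mathrm{II}_2,\mathrm{II}_1$ and $\mathrm{II}_0$, respectively. The cuts are the junctions, the oval–hole arcs are the vanishing zigzags, and the integers count beads. An element L′ distinguishes one vanishing zigzag.

Conversely, the ribbon recovers the diagram. The only ambiguity occurs in WQ and XV′, where the beads are shared between two arcs. The remaining standard diagram, XV, is that of a hyperbolic curve.

**5.1.1. Lemma.**

1. *No saddle takes place in* LS, LQ, L′S, L′Q *or* LLL.
2. *A saddle in* LLW *or* LX *joins* W *or* X *to a long arc. For each long arc $\lambda$ of the region, there is such a saddle whose result has no* G.
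3. *No other saddle involves a long arc.*

*Proof.* A region of weight 3 cannot be split. A region of weight 6 can only split as $3+3$, and by (2) each part must contain half of an odd gap. This proves statement 1. It also shows that in LX the path cannot separate the region, so it joins X to a long arc. Any such path will do.

In LLW the path separates the two halves of the gap, so one of its ends lies on W. The other does not, since the path would then cut off weight 0 or 2. For existence, take the path from W to $\lambda$ that cuts off the inner pole and one real pole. If $\lambda$ ends at a hole, let the path cut off the hole too. The saddle then joins the gap to an oval.

The only other region with a long arc is GLQ. There, one end of the path lies on G. If the other lay on L, the path would cut off weight 1. ∎

### 5.2. Classification of trigonal curves

**5.2.1. Theorem.** *The deformation classes of non-hyperbolic $M$-curves are in canonical bijection with the orientable ribbons all of whose boxes are of type $\mathrm I$. For each $g\ge0$ there is exactly one class of hyperbolic $M$-curves with base of genus $g$.*

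**5.2.2. Theorem.** *The deformation classes of $(M-1)$-curves are in canonical bijection with the following objects:*

1. *Möbius ribbons made of boxes $\mathrm I_2$;*
2. *orientable ribbons with exactly one box of type $\mathrm{II}$, modulo the moves below;*
3. *ribbons as in Theorem 5.2.1 with one distinguished vanishing zigzag.*

*The moves are as follows.*

- (i) *Change the integers of a box $\mathrm{II}_1$ or $\mathrm{II}_2$, of its junctions and of its vanishing zigzags, keeping their sum.*
- (ii) *Replace two joined boxes according to one of the rules*
$$\mathrm{II}_2+\mathrm I_2\leftrightarrow\mathrm I_2+\mathrm{II}_2\ \text{(positive junction)},\quad \mathrm{II}_2+\mathrm I_1\leftrightarrow\mathrm I_2+\mathrm{II}_1,\quad \mathrm{II}_1+\mathrm I_1\leftrightarrow\mathrm I_1+\mathrm{II}_1 .$$
*The odd gaps stay on their side. The three integers involved may be changed, keeping their sum.*

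*Proof of both theorems.* By Proposition 2.4.1 and §5.1, the objects listed, before moves, describe exactly the standard diagrams with $d=0$ and $d=1$.

By Proposition 3.3.2, each standard diagram determines a deformation class. The two arcs of WQ are joined by a saddle that splits the weight as $3+3$. The two arcs of XV or XV′ are joined by a saddle along any path. So in these cases only the total number of beads matters. For XV this number is the genus of the base.

*Every class is obtained.* Consider a standard diagram with a region LLW or LX, and a long arc $\lambda$ of that region. Let $Z$ be the union, glued along $\lambda$, of the one or two boxes adjacent to $\lambda$. In the boundary word of $Z$, write $o$ for the ovals at the ends of $\lambda$, and keep $z$ for all other elements L. The saddle of Lemma 5.1.1(2) has the following effect.

| | boxes of $Z$ | boundary of $Z$ | new region |
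|---|---|---|---|
| (a) | $\mathrm{II}_2+\mathrm I_2$, positive | $z{\ast}o{\ast}zoo$ | SSQ |
| (b) | $\mathrm{II}_2+\mathrm I_2$, negative | $z{\ast}ooz{\ast}o$ | SSQ |
| (c) | $\mathrm{II}_2+\mathrm I_1$ or $\mathrm I_2+\mathrm{II}_1$ | $z{\ast}ooo$ | SQQ |
| (d) | $\mathrm{II}_1+\mathrm I_1$ | $ooo$ | QQQ |
| (e) | $\mathrm{II}_2$ glued to itself | ${\ast}o$ and $o$ | SSQ |
| (f) | $\mathrm{II}_2$, with $\lambda$ ending at a hole | $z{\ast}o$ | VS |
| (g) | $\mathrm{II}_1$, with $\lambda$ ending at a hole | $o$ | VQ |

In (a)–(d), the new diagram joins each $\ast$ to the oval on the other side of the adjacent $z$, and it joins the remaining ovals to inner poles.

Every nonstandard diagram without G occurs in the last column. Indeed, across each side S of its exceptional region lies a region LS, unless SSQ is glued to itself as in (e). The arrangement of the elements is unique up to homeomorphism, except in SSQ. There, a gap carries only one end, so either both half-gaps or exactly one of them lie next to Q. These are (a) and (b).

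By Lemma 3.2.1 and Proposition 3.3.2, every curve is therefore equivalent to a taut curve with a standard diagram.

*The moves are realized.* Proposition 3.3.2(3) transfers beads between W or X and any long arc of the same box. This is move (i).

The two sides of a move (ii) lead to the same diagram (a), (c) or (d), apart from its beads. That diagram has three arcs in $Z$ that are not long, and the two saddles involve two different pairs of them. So the beads can be distributed freely among all three, and the move is realized.

*There are no other equivalences.* By Proposition 3.1.1, it suffices to consider a chain of saddles between standard diagrams $R$ and $R'$ whose intermediate terms are nonstandard. Saddles do not change the marked surface $\hat D$, which settles the cases WQ, XV and XV′.

In all other cases, Lemma 5.1.1 shows that the first saddle destroys one long arc $\lambda$ and creates none. The last saddle creates one long arc $\lambda'$, and the intermediate ones neither destroy nor create long arcs. Every saddle takes place in the exceptional region. Consequently, $R$ and $R'$ have the same $Z$. They agree outside $Z$ and on all other long arcs, beads included.

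The surface $Z$ with its boundary word determines the row of the table. In (a), (c) and (d), the possible decompositions of $Z$ differ by moves (ii). In (e), (f) and (g), the box is determined, and $R,R'$ differ by move (i).

In (b), we must also check that the integer of the box $\mathrm I_2$ is unchanged. Let $S_2$ be the chord of that box. Along the boundary of the region SSQ, the sides of arcs and the weights between them are

$$S_1,\ 1,\ Q,\ 2,\ Q,\ 2,\ S_2,\ 1 .$$

The only splitting $3+3$ joins $S_1$ to the second side of $Q$. It undoes the first saddle, so $R,R'$ differ by move (i). ∎

### 5.3. Classification of elliptic surfaces

By Section 4, deformation classes of pairs of opposite surfaces of discrepancy $d\le1$ correspond to deformation classes of pairs $(C,\Lambda)$ with $d(C)=d$ and $\delta=0$. This holds over any base. Over $\mathbb P^1$, the root $\Lambda$ exists exactly when the number $k$ of boxes is even, and it is then unique. This proves the following theorem.

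**5.3.1. Theorem.** *The deformation classes of pairs of opposite $M$-surfaces over $\mathbb P^1$ correspond bijectively to the ribbons of Theorem 5.2.1 that are discs with an even number of boxes, no vanishing zigzags, and all integers zero. The same holds for $(M-1)$-surfaces and the ribbons of Theorem 5.2.2(2), modulo the moves.* ∎

For $M$-surfaces over an arbitrary base, take a ribbon as in Theorem 5.2.1. Assume that it has no vanishing zigzags and that each boundary circle carries an even total number of letters $z$ and $\ast$. Then $k$ is even.

A junction with $n$ beads is divided by them into $n+1$ *segments*. The arc inside a box with $n$ beads has $n$ *segments*, running from its oval to its last bead. A *signed ribbon* is such a ribbon with a sign on each segment, bead and boundary circle, subject to two conditions.

- (A) For each box, the product of the signs of the segments of its junctions is $-1$.
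- (B) The product of the signs of all beads and boundary circles is $(-1)^{k/2}$.

**5.3.2. Theorem.** *The deformation classes of pairs of opposite $M$-surfaces are in canonical bijection with the signed ribbons.*

Forgetting the signs of the boundary circles gives the *ribbon surface structures* of [DIK2]. By (B), these signs can be restored in one way on a disc and in two ways on an annulus. This is the formulation given there.

*Proof.* The assumptions on the ribbon say that $Y_{\mathbb R}$ is orientable. This is necessary for a real square root to exist. It is also sufficient, because the real line bundles of degree zero with orientable real part form a torus [GH], which is a divisible group. As $B$ is an $M$-curve, $c$ acts trivially on $H^1(B;\mathbb Z_2)$. So all $2^{2g}$ square roots are real.

Given $\Lambda$, assign the sign $-1$ to a component of $B_{\mathbb R}$ if $\Lambda_{\mathbb R}$ is nonorientable over it, and $+1$ otherwise. Condition (B) holds because $\deg\Lambda=k/2$.

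The preimage of a segment is a circle in $B$. Along it, $\tau$ runs back and forth in one geodesic, and so is single-valued. The monodromy of the surface along this circle is therefore $\pm1$, and we give the segment this sign. The preimage of a box contains six poles and is bounded by the circles over the segments of its junctions. The homomorphism $SL_2(\mathbb Z)\to\mathbb Z/12$ sends a Dehn twist to 1 and $-1$ to 6. This gives (A).

The segments connect all boundary circles of the planar surface $D$. Hence their preimages, together with the real circles, generate $H_1(B;\mathbb Z_2)$. Twisting $\Lambda$ by $\eta\in H^1(B;\{\pm1\})$ multiplies each sign by the value of $\eta$ on the corresponding circle. So distinct roots have distinct signs.

There are $g+1$ real circles, so (B) has $2^g$ solutions. There are $g+k-1$ segments. The system (A) is given by the incidence matrix of a connected graph with an even number $k$ of vertices, so it is consistent and has rank $k-1$. It also has $2^g$ solutions. Thus the roots correspond bijectively to the systems of signs.

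By Lemma 5.1.1, these diagrams admit no saddles. The proof of Proposition 3.1.1 then shows that they move by isotopy during a deformation, so the signed ribbon is an invariant. Conversely, Proposition 3.3.2(2) realizes an isomorphism of signed ribbons by a deformation of curves. This deformation carries the first root to a root with the same signs as the second, hence to the second root. ∎

### 5.4. The additional series

Here is a curve as in Theorem 5.2.2(3), constructed without diagrams. The polynomial

$$(t-1)^5\left(t+\tfrac15\right)=t^6-\tfrac{24}5t^5+9t^4-8t^3+3t^2-\tfrac15$$

has no linear term. Separate its five positive roots slightly, and adjust the negative root so that there is still no linear term. Write the result as $F(t^2,t^3)$, where

$$F(u,v)=v^2+a_5uv+a_4u^2+a_3v+a_2u+a_0 .$$

Since $a_5^2<4a_4$, the conic $F=0$ is an ellipse.

For small $\varepsilon>0$, let $B$ be the cubic $F+\varepsilon u^3=0$. It has genus one and two real components, one of them close to the ellipse. Put $Y=\mathcal O(\infty)$, $g_2=-3u$ and $g_3=2v$, so that $\Delta=108(v^2-u^3)$.

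All six zeros of $\Delta$ lie on the bounded component, and $g_3<0$ at exactly one of them. This component therefore carries two ovals and one zigzag. The other component has $\Delta>0$ and contains no poles. Thus $C$ has genus 4 and four real components, so it is an $(M-1)$-curve.

In the list of [DIK2], which consists of cases 1 and 2 of Theorem 5.2.2, a curve whose base has two non-hyperbolic real components has ovals over both of them. Our curve is therefore not in that list.
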